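\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Double-power NLS]{Double-power NLS: scattering up to\\the soliton threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

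\begin{abstract}
We study the nonlinear Schr\"odinger equation on $\R^3$ with a focusing power $|u|^pu$ and a defocusing power $|u|^qu$, where $\frac43<p<q\leq4$. For these equations the virial vanishes on states lighter than the lightest ground state soliton, so the usual method cannot locate the scattering threshold. We locate it for all $p$ in an interval $(\frac43,p_0)$ and all $q$, including the energy-critical quintic: an $H^1$ solution scatters unless some ground state has no more mass and no more energy. No symmetry is assumed. The constant $p_0$ is not explicit, and the cubic case $p=2$ is not covered.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the double-power NLS on $\R^3$,
\begin{equation}\label{nls}
\begin{cases}
i\partial_t u+\Delta u=-|u|^pu+|u|^qu,\\
u|_{t=0}=u_0\in H^1(\R^3),
\end{cases}
\qquad \tfrac43<p<q\leq 4.
\end{equation}
The choice $(p,q)=(2,4)$ gives the cubic-quintic equation. The flow conserves the energy and the mass,
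\[
E(u)=\int_{\R^3}\tfrac12|\nabla u|^2-\tfrac1{p+2}|u|^{p+2}+\tfrac1{q+2}|u|^{q+2}\,dx,\qquad M(u)=\int_{\R^3}|u|^2\,dx,
\]
which together control the $H^1$ norm. All solutions are global \cite{TVZ}.

A solution \emph{scatters} if there are $u_\pm\in H^1$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^1}=0.
\]
Small solutions scatter, while solitons $e^{i\omega t}P(x)$ do not. By a \emph{ground state} we mean a positive radial $H^1$ solution of
\[
-\Delta P+\omega P=P^{p+1}-P^{q+1},\qquad \omega>0.
\]
Our question is which bounds on mass and energy force scattering. As in \cite{KMV}, we write $(m,e)\preccurlyeq(m',e')$ when $m\leq m'$ and $e\leq e'$.

Since the work of Kenig and Merle \cite{KM}, such questions have been settled by showing that below the solitons there is a favorable sign for the virial
\[
V(u)=\int_{\R^3}|\nabla u|^2-\tfrac{3p}{2(p+2)}|u|^{p+2}+\tfrac{3q}{2(q+2)}|u|^{q+2}\,dx.
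\]
This succeeds for combined powers when the higher one is focusing \cite{BDF}. It also succeeds for the planar cubic-quintic equation, whose focusing power is mass-critical; see \cite{CS,YZL} and the references there.

Killip, Oh, Pocovnicu, and Visan \cite{KOPV} discovered that it fails for the cubic-quintic equation on $\R^3$. They proved scattering in the largest mass-energy region where $V>0$ is guaranteed, and showed that part of its boundary is attained by functions that are not solitons. They asked for the true extent of the scattering region and predicted that ground states mark its boundary. Killip, Murphy, and Visan \cite{KMV} then crossed the non-soliton part of the boundary, by an unquantified amount. Ardila and Murphy \cite{AM} classified the solutions on the soliton part.

The same obstruction is present for all exponents in \eqref{nls}. At a ground state we have $V(P)=0$, and the gradient
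\[
V'(P)=-2\omega P-\tfrac{3p-4}2P^{p+1}+\tfrac{3q-4}2P^{q+1}
\]
is not a multiple of $P$. Hence $(M,V)$ is a submersion at $P$, and $V$ takes both signs on functions that are lighter than $P$.

We prove the prediction of \cite{KOPV} for an interval of focusing powers.

\begin{theorem}\label{T1}
There is $p_0>\frac43$ such that the following holds whenever $\frac43<p<p_0$ and $p<q\leq4$. For $m,e>0$, these statements are equivalent:\\
{\upshape(a)} No ground state $P$ satisfies $(M(P),E(P))\preccurlyeq(m,e)$.\\
{\upshape(b)} Every solution to \eqref{nls} with $(M(u),E(u))\preccurlyeq(m,e)$ scatters.\\
{\upshape(c)} The solutions in {\upshape(b)} are uniformly bounded in $L^{10}_{t,x}(\R\times\R^3)$.\\
Moreover, there is a ground state of least mass $m_*$, and every solution with $M(u)<m_*$ scatters, whatever its energy.
\end{theorem}

In particular, any non-scattering solution, whether a vortex, a breather, or something less structured, has at least the mass and energy of some ground state.

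The proof also applies at masses and energies where scattering solutions coexist with solitons. Let $m_2$ be the supremum of those $m$ for which $M(v)\leq m$ implies $E(v)\geq0$. The range $m\leq m_2$ is the one studied in \cite{KOPV,KMV}.

\begin{theorem}\label{T2}
Let $p,q$ be as in Theorem~\ref{T1}, let $m\leq m_2$ and $e\in\R$, and let $\cO$ be a connected component of
\begin{equation}\label{sublevel}
\{v\in H^1(\R^3):M(v)<m,\ E(v)<e\}.
\end{equation}
If $\cO$ contains no ground state, then every solution with $u_0\in\cO$ scatters, and no solution starting in another component scatters in either time direction.
\end{theorem}

At the threshold mass itself, the only obstruction is a soliton of that mass.

\begin{theorem}\label{T3}
Let $p,q$ be as in Theorem~\ref{T1}. If $M(u)=m_*$ and $u$ does not scatter as $t\to+\infty$, then there are a ground state $P$ of mass $m_*$, times $t_n\to\infty$, and parameters $\theta_n,\xi_n,y_n$ such that
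\[
e^{i\theta_n+i\xi_n\cdot x}u(t_n,x-y_n)\to P\quad\text{in }L^2(\R^3).
\]
\end{theorem}

These theorems fall short of the cubic-quintic problem itself. We treat $p-\frac43$ as a small parameter, in order to inherit compactness and coercivity from the mass-critical ground state $Q$. The resulting $p_0$ is ineffective, and we make no claim about $p=2$.

The proof has two steps. The first is static. Apart from very large and very small scales, a state with small virial lies near a curve of dilated profiles. The critical points of the energy along this curve are ground states. The virial of the state is the sum of three terms: the slope of the energy along the curve, a term linear in the displacement from the curve, and a positive quadratic term. The linear term is what produces the non-soliton zeros of $V$. We construct a bounded Galilean-invariant functional $B$ whose time derivative cancels it. The corrected virial is then positive unless a ground state can be reached without raising the mass or the energy; see Proposition~\ref{P:static}.

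In the second step we add $B$ to an interaction Morawetz functional and deduce spacetime bounds. This needs neither an induction on energy nor a minimal counterexample.

Several ingredients come from earlier work. The interaction Morawetz weight and the scheme of Lemma~\ref{L:crit} are those of Dodson and Murphy \cite{DM}; they were adapted to combined powers in \cite{BDF}. The modulation theory is Weinstein's \cite{W85}. Functionals like $B$ underlie the instability theory of solitons \cite{GSS}, including the degenerate case relevant at the least mass \cite{CP,Ohta}; the dynamics near such a soliton were studied numerically in \cite{MRS}. Nakanishi and Schlag \cite{NS} combined local dynamics near an unstable soliton with a virial argument away from it. What we add is a correction that yields one inequality on the whole sublevel set, however degenerate the nearby solitons are.

\section{Preliminaries}

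We write $\langle u,v\rangle=\Re\int\bar uv\,dx$ and take gradients with respect to this pairing, so that \eqref{nls} reads $i\partial_tu=E'(u)$. Set
\[
K(v)=\|\nabla v\|_2^2,\quad J(v)=\int\Im(\bar v\nabla v)\,dx,\quad D_\lambda v=\lambda^{\frac32}v(\lambda\,\cdot),\quad\Lambda=\tfrac32+x\cdot\nabla.
\]
Then $V(v)=\partial_\lambda E(D_\lambda v)|_{\lambda=1}$. Let $\cG$ be the group of maps $gv(x)=e^{i\theta+i\xi\cdot x}v(x-y)$. Define $v^\flat=e^{-ix\cdot J(v)/M(v)}v$ and $0^\flat=0$. Passing from $v$ to $v^\flat$ lowers each of $K$, $V$, and $2E$ by $|J(v)|^2/M(v)$, and the resulting quantities are $\cG$-invariant.

Replacing $u$ by $c\,u(\lambda^2t,\lambda x)$, we may give the two powers any positive coefficients. This multiplies $M$, $E$, and $V$ by positive constants and does not affect the theorems. We choose coefficients that display the equation as a perturbation of the mass-critical one, uniformly in $q$. Put
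\[
\alpha=p-\tfrac43,\qquad\beta=q-\tfrac43,\qquad\eps=\alpha\beta,
\]
and assume $\alpha\leq1$. Since $\alpha^2\leq\eps\leq\frac83\alpha$, smallness of $\alpha$ is equivalent to smallness of $\eps$.

\begin{lemma}[Normalization]\label{L:norm}
The coefficients can be chosen so that
\begin{equation}\label{EV}
\begin{aligned}
E(v)&=\int\tfrac12|\nabla v|^2-\tfrac3{10}|v|^{\frac{10}3}+\eps G(|v|)\,dx,\\
V(v)&=\int|\nabla v|^2-\tfrac35|v|^{\frac{10}3}+\eps\Theta(|v|)\,dx,
\end{aligned}
\end{equation}
where $G(|z|)$ and $\Theta(|z|)$ are $C^3$ on $\C$ and, uniformly in $p$ and $q$,
\begin{equation}\label{Gprops}
\Theta\geq0,\qquad0\leq G'\lesssim1+\Theta,\qquad|G^{(k)}(s)|+|\Theta^{(k)}(s)|\lesssim s^{3-k}+s^{6-k}
\end{equation}
for $0\leq k\leq3$. Moreover, for each $A>0$ there is $N>1$ such that, for all sufficiently small $\eps$,
\begin{equation}\label{confine}
\Theta(s)\geq As^{\frac{10}3}\qtq{whenever}s\notin[N^{-1},N].
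\end{equation}
\end{lemma}

\begin{proof}
Let $\triangle=\{t_1,t_2\geq0,\ t_1+t_2\leq1\}$. For a $C^2$ function $\varphi$,
\begin{equation}\label{divdiff}
\alpha\beta\int_\triangle\varphi''(t_1\alpha+t_2\beta)\,dt=\varphi(0)-\tfrac\beta{\beta-\alpha}\varphi(\alpha)+\tfrac\alpha{\beta-\alpha}\varphi(\beta).
\end{equation}
Take $\varphi_s(x)=\frac6{5(4+3x)}s^{\frac{10}3+x}$ and $G(s)=\int_\triangle\varphi_s''(t_1\alpha+t_2\beta)\,dt$. By \eqref{divdiff}, the function $-\frac3{10}s^{10/3}+\eps G(s)$ is a negative multiple of $s^{p+2}$ plus a positive multiple of $s^{q+2}$. The virial then has the stated form, with
\[
\Theta(s)=\tfrac32sG'(s)-3G(s)=\tfrac35s^{\frac{10}3}b(s),\qquad b(s)=(\log s)^2\int_\triangle s^{t_1\alpha+t_2\beta}\,dt.
\]
Thus $\Theta\geq0$. As $(G/s^2)'=\frac23\Theta/s^3$, also $G\geq0$ and $G'\geq0$.

For $s\leq2$ the $k$th derivatives of $G$ and $\Theta$ are $O(s^{10/3-k}(1+\log^2s))$. For $s\geq2$ they are $O(s^{10/3-k}b(s))$. In the latter range $b$ increases with $\alpha$ and $\beta$, so \eqref{divdiff} at $(1,\frac83)$ gives $b(s)\lesssim s^{8/3}$. This proves \eqref{Gprops}.

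Finally, $b(s)\geq\frac12\log^2s$ for $s\geq1$. For $\tau>0$, the quantity $b(e^{-\tau})=\int_{\tau\triangle}e^{-\alpha t_1-\beta t_2}\,dt$ increases with $\tau$, and it is at least $e^{-4}(\tau-1)$ when $1\leq\tau\leq1/\alpha$. This gives \eqref{confine}.
\end{proof}

From now on we use this normalization and write $E'(u)=-\Delta u-f(u)$.

Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^{7/3}$, which is a Schwartz function. Put $m_Q=M(Q)$ and
\[
\cL h=(-\Delta+1-\tfrac73Q^{\frac43})\Re h+i(-\Delta+1-Q^{\frac43})\Im h.
\]
We use the following classical facts \cite{Kwong,W83,W85,W86}.

\begin{proposition}\label{P:Q}
{\upshape(i)} For $v\in H^1$, with equality when $v=Q$,
\begin{equation}\label{GN}
\tfrac35\|v\|_{10/3}^{10/3}\leq(M(v)/m_Q)^{\frac23}K(v).
\end{equation}
{\upshape(ii)} If $K(v_n)=K(Q)$, $\limsup M(v_n)\leq m_Q$, and $\liminf\frac35\|v_n\|_{10/3}^{10/3}\geq K(Q)$, then $v_n\to Q$ in $H^1$ modulo translations and phase rotations.\\
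{\upshape(iii)} If $h\in H^1$ is orthogonal to $\Lambda Q$, $\partial_jQ$, and $iQ$, then
\[
\langle\cL h,h\rangle\geq c\|h\|_{H^1}^2-C\langle h,Q\rangle^2.
\]
\end{proposition}

For (iii), recall that the form is nonnegative on $Q^\perp$. Its null directions there are $\Lambda Q$, $\partial_jQ$, and $iQ$, because $\cL\Lambda Q=-2Q$ and $\ker\cL$ is spanned by $\partial_jQ$ and $iQ$.

Lastly we need a scattering criterion, which holds for all exponents in \eqref{nls}. Let
\[
X=L^{10/3}_tW^{1,10/3}_x\cap L^{10}_tW^{1,30/13}_x.
\]
This Strichartz space embeds in $L^r_{t,x}$ for $\frac{10}3\leq r\leq10$. By \cite[Theorem~1.1]{TVZ}, every solution obeys
\begin{equation}\label{local}
\|u\|_{X(\mathcal I)}\leq C(|\mathcal I|,\|u\|_{L^\infty_tH^1_x})
\end{equation}
on bounded time intervals $\mathcal I$.

\begin{lemma}[Scattering criterion]\label{L:crit}
Let $\varrho(T)\to0$ as $T\to\infty$. Suppose that a solution $u$ satisfies $\|u\|_{L^\infty_tH^1_x}\leq A$ and
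\begin{equation}\label{avg}
\frac1T\int_t^{t+T}\|u(s)\|_{10/3}^{10/3}\,ds\leq\varrho(T)\qtq{for all}t\geq0,\ T>0.
\end{equation}
Then $\|u\|_{X([0,\infty))}\leq C(p,q,A,\varrho)$, and $u$ scatters as $t\to+\infty$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $p,q,A$, and unlabeled Lebesgue norms are over spacetime. For $r\in\{p,q\}$ and $k\in\{0,1\}$, H\"older's inequality gives
\begin{align}
\|\nabla^k(|u|^ru)\|_{10/7}&\lesssim\|u\|_{5r/2}^r\|\nabla^ku\|_{10/3},\label{NL1}\\
\|\nabla^k(|u|^ru-|z|^rz)\|_{10/7}&\lesssim(\|u\|_X+\|z\|_X)^r\|u-z\|_X.\label{NL2}
\end{align}
By \eqref{NL1} and Strichartz, a bound in $X$ implies scattering. Put $Y=L^{5p/2}_{t,x}\cap L^{10}_{t,x}$.

\emph{Step 1.} Let $\mathcal I=[t_0,t_1)$ and $u(t_0)=\phi_1+\phi_2$, where $\|\phi_j\|_{H^1}\leq2A$. Set $z_1=e^{i(t-t_0)\Delta}\phi_1$ and suppose $\|z_1\|_{Y(\mathcal I)}+\|\phi_2\|_{L^2_x}\leq\delta$. We claim that $\|u\|_{X(\mathcal I)}\lesssim1$ if $\delta$ is small.

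Let $z$ have data $u(t_0)$ at time $t_0$. We take $z$ to solve the free equation if $q<4$, and our equation without its focusing term if $q=4$. In both cases $\|z\|_{X(\R)}\lesssim1$; for $q=4$ this is the theorem of \cite{CKSTT}. We also have $\|z-z_1\|_{10/3}\lesssim\delta$ on $\mathcal I$. For $q<4$ this is Strichartz. For $q=4$ it follows from
\[
\||z|^4z\|_{10/7}\leq\|z\|_{10}^4\|z-z_1\|_{10/3}+\|z\|_{10}^3\|z\|_{10/3}\|z_1\|_{10}
\]
after dividing $\mathcal I$ into boundedly many intervals where $\|z\|_{10}$ is small.

By interpolation, $\|z\|_{5r/2}$ is bounded by a positive power of $\delta$ for each $r\in\{p,q\}$ with $r<4$. So by \eqref{NL1}, $z$ solves our equation up to a small error in $L^{10/7}_tW^{1,10/7}_x$. Divide $\mathcal I$ into boundedly many intervals where $\|z\|_X$ is small. Then \eqref{NL2} and a continuity argument show that $\|u-z\|_{X(\mathcal I)}$ is small, which proves the claim.

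\emph{Step 2.} Divide $[0,\infty)$ into boundedly many intervals $\mathcal I$ with $\|e^{it\Delta}u_0\|_{Y(\mathcal I)}\leq\delta/3$. Fix $T_0$ large and then $\delta'$ small. By \eqref{avg} there is $T_1$ such that each interval of length $T_1$ contains an interval $[t_0-T_0,t_0]$ on which $\|u\|_{10/3}\leq\delta'$. In view of \eqref{local}, it suffices to bound $u$ on $\mathcal I\cap[t_0,\infty)$ when $[t_0-T_0,t_0]\subset\mathcal I$ is such an interval.

Take $\phi_1=e^{iT_0\Delta}u(t_0-T_0)$ and $\phi_2=u(t_0)-\phi_1$. By \eqref{local} and \eqref{NL1}, we have $\|\phi_2\|_{L^2_x}\leq C(T_0)\delta'$. The free wave
\[
z_1-e^{it\Delta}u_0=i\int_0^{t_0-T_0}e^{i(t-s)\Delta}f(u(s))\,ds
\]
is bounded in $L^{10/3}_{t,x}$ by Strichartz. Since $\|f(u(s))\|_{L^1_x}\lesssim1$, the dispersive estimate shows that it is $O(T_0^{-1/2})$ in $L^\infty_{t,x}$ for $t\geq t_0$. Hence it is small in $Y$, and Step 1 applies.
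\end{proof}

\section{The corrected virial}

In this section, constants are independent of $p$ and $q$, and $\eps$ is taken small after all other choices have been made. This determines $p_0$.

For $0\leq\tau\leq1$ we have $E(\sqrt{1+\tau}\,Q)\leq-\frac13\tau K(Q)+C\eps$. We may therefore fix $A_0$ so that
\begin{equation}\label{negative}
E\bigl(\sqrt{1+A_0\eps/2}\;Q\bigr)<0,\qtq{and we set}\bar m=(1+A_0\eps)m_Q.
\end{equation}
In particular $m_2<\bar m$. Our first lemma confines the relevant states to a compact range of scales.

\begin{lemma}\label{L:scales}
There are $0<k_0<k_1$ such that $V(v)\geq\frac12\eps K(v)$ whenever $M(v)\leq\bar m$ and $K(v)\notin[k_0,k_1]$.
\end{lemma}

\begin{proof}
By \eqref{GN}, we have $(1-\eps)K(v)\geq\frac35(1-(A_0+1)\eps)\|v\|_{10/3}^{10/3}$. Using $\Theta\geq0$ and \eqref{confine} with $A=A_0+1$, we obtain
\[
V(v)\geq\eps K(v)-\eps A\int_{N^{-1}\leq|v|\leq N}|v|^{\frac{10}3}\,dx.
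\]
The integral is at most $N^{4/3}\bar m$. It is also at most $N^{8/3}\|v\|_6^6\lesssim K(v)^3$.
\end{proof}

Define compact intervals $I'\subset I$ by
\[
I'=\{\lambda>0:\tfrac14k_0\leq\lambda^2K(Q)\leq4k_1\},\qquad I=\{\lambda>0:\tfrac18k_0\leq\lambda^2K(Q)\leq8k_1\}.
\]
Set $E_\lambda=\lambda^{-2}E\circ D_\lambda$ and $V_\lambda=\lambda^{-2}V\circ D_\lambda$. These have the form \eqref{EV}, with $G$ replaced by $G_\lambda(s)=\lambda^{-5}G(\lambda^{3/2}s)$ and $\Theta$ by the analogous $\Theta_\lambda$. The bounds \eqref{Gprops} persist for $\lambda\in I$, and
\begin{equation}\label{W}
V_\lambda=2E_\lambda+\eps W_\lambda,\qquad W_\lambda(w)=\int(\Theta_\lambda-2G_\lambda)(|w|)\,dx.
\end{equation}

We next construct the curve of profiles, together with the function $\zeta$ that will define the correction. Let $\cH$ be the space of real radial functions $R$ with $\langle x\rangle R\in H^2$.

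\begin{lemma}\label{L:profiles}
There is $\delta_1>0$ with the following property. For $\lambda\in I$ and $|\mu-m_Q|\leq\delta_1$ there are $R,\zeta\in\cH$ and $\omega,\nu,c_1,c_2\in\R$, with uniformly bounded $C^1$ dependence on $(\lambda,\mu)$, such that
\begin{gather}
E_\lambda'(R)+\omega R=\nu\Lambda Q,\qquad M(R)=\mu,\qquad\langle R,\Lambda Q\rangle=0,\label{Req}\\
\cL_R\zeta=W_\lambda'(R)+c_1R+c_2\Lambda Q,\qquad\langle\zeta,R\rangle=\langle\zeta,\Lambda Q\rangle=0.\label{zeq}
\end{gather}
Here $\cL_R=E''_\lambda(R)+\omega$. Moreover,
\begin{gather}
\|R-Q\|_{\cH}+|\omega-1|\lesssim|\mu-m_Q|+\eps,\label{Rclose}\\
\partial_\lambda\bigl[E(D_\lambda R)\bigr]=\lambda V_\lambda(R),\qquad V_\lambda(R)=\nu\langle\Lambda Q,\Lambda R\rangle,\qquad\langle\Lambda Q,\Lambda R\rangle\sim1.\label{slope}
\end{gather}
If $\nu=0$, then $D_\lambda R$ is a ground state.
\end{lemma}

\begin{proof}
Regard \eqref{Req} as an equation for $(R,\omega,\nu)\in\cH\times\R^2$ with values in $\langle x\rangle^{-1}L^2_{\rm rad}\times\R^2$. As $\cH\subset L^\infty$ and the nonlinearity is $C^2$, this equation is $C^2$, and the term containing $G_\lambda$ is $O(\eps)$ in $C^2$. When that term is dropped and $\mu=m_Q$, a solution is $(Q,1,0)$. The linearization there is
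\[
(h,\dot\omega,\dot\nu)\mapsto\bigl(\cL h+\dot\omega Q-\dot\nu\Lambda Q,\ 2\langle Q,h\rangle,\ \langle h,\Lambda Q\rangle\bigr).
\]
It is Fredholm of index zero, and it is injective by Proposition~\ref{P:Q}(iii). The implicit function theorem gives $(R,\omega,\nu)$ and \eqref{Rclose}. Equation \eqref{zeq} is solved by inverting the linearization at $(R,\omega,\nu)$, which is a $C^1$ function of $(\lambda,\mu)$.

The first identity in \eqref{slope} holds because $\partial_\lambda R$ is orthogonal to $R$ and $\Lambda Q$. For the second, pair \eqref{Req} with $\Lambda R$. The last assertion there follows from \eqref{Rclose} when $\delta_1$ is small.

If $\nu=0$, then $R$ is an eigenfunction, with eigenvalue $-\omega$, of a Schr\"odinger operator whose potential is uniformly close to $-Q^{4/3}$. The lowest eigenvalue of $-\Delta-Q^{4/3}$ is $-1$, and it is simple and isolated. So $-\omega$ is the lowest eigenvalue of the perturbed operator, and $R>0$.
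\end{proof}

Let $\Sigma=I\times[m_Q-\delta_1,\bar m]$. Decreasing $\delta_1$, we may assume $\frac12K(Q)\leq K(R)\leq2K(Q)$. By \eqref{GN} and Lemma~\ref{L:scales}, on $\Sigma$ we have
\begin{equation}\label{VR}
V_\lambda(R)\geq c|\mu-m_Q|-C\eps,\qtq{and}V_\lambda(R)\geq\tfrac14\eps K(Q)\ \text{ if }\lambda\notin I'.
\end{equation}
Define a compact set of ground states by
\[
\cC=\{D_\lambda R_{\lambda,\mu}:(\lambda,\mu)\in\Sigma,\ \nu(\lambda,\mu)=0\}.
\]

\begin{lemma}\label{L:descent}
If $(\lambda,\mu)\in\Sigma$ and $\nu(\lambda,\mu)\leq0$, then $D_\lambda R_{\lambda,\mu}$ is joined to an element of $\cC$ by a path of mass $\mu$ along which the energy does not increase.
\end{lemma}

\begin{proof}
By \eqref{VR}, $\nu>0$ at the right endpoint of $I$. Increase $\lambda$ until $\nu$ first vanishes, and use \eqref{slope}.
\end{proof}

To define the correction we need coordinates near the orbit of $Q$. Let $Z\subset L^2$ be the orthogonal complement of the eight functions
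\begin{equation}\label{tests}
\Lambda Q,\quad\partial_jQ,\quad iQ,\quad i\partial_jQ.
\end{equation}
It contains $Q$ and every $R_{\lambda,\mu}$. The matrix pairing \eqref{tests} with the tangent vectors $\Lambda Q$, $\partial_jQ$, $iQ$, $ix_jQ$ of the orbit is diagonal and invertible. The implicit function theorem therefore gives the usual modulation statement. For some $\delta_0>0$, the functions
\begin{equation}\label{mod}
v=gD_\lambda w,\qquad g\in\cG,\quad\lambda>0,\quad w\in Z,\quad\|w-Q\|_2<\delta_0,
\end{equation}
form an open subset of $L^2$ on which this representation is unique. The parameters $g$ and $\lambda$ are $C^1$ functions of $v\in L^2$. When $g$ is the identity and $\lambda\in I$, their gradients are $D_\lambda$ applied to bounded linear combinations of \eqref{tests}. Finally, if $\|v-g'D_{\lambda'}Q\|_2\leq\delta'\ll\delta_0$, then \eqref{mod} holds with $\|w-Q\|_2+|\log(\lambda/\lambda')|\lesssim\delta'$.

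Let $\delta\ll\min\{\delta_0,\delta_1\}$ be a small constant, to be fixed in Lemma~\ref{L:expand}. Let $\cU$ be the set of $v$ in \eqref{mod} with $\lambda\in I$ and $\|w-Q\|_2<\delta$. For $v\in\cU$ we write
\[
\mu=M(v),\qquad R=R_{\lambda,\mu},\qquad\zeta=\zeta_{\lambda,\mu},\qquad h=w-R.
\]
Since $M(w)=M(R)$, we have
\begin{equation}\label{hfacts}
h\in Z,\qquad\langle R,h\rangle=-\tfrac12\|h\|_2^2,\qquad\|h\|_2+\|R-Q\|_\cH+|\omega-1|\lesssim\delta.
\end{equation}

Choose a smooth cutoff $0\leq\vartheta\leq1$, a function of $\lambda$ and $\|w-Q\|_2^2$. We require that $\vartheta=1$ when $\lambda\in I'$ and $\|w-Q\|_2\leq\delta/2$, and that $\vartheta=0$ when $\lambda$ is near $\partial I$ or $\|w-Q\|_2\geq3\delta/4$. Define
\begin{equation}\label{Bdef}
B(v)=\eps\,\vartheta\,\langle w,i\zeta\rangle\ \text{ on }\cU,\qquad B(v)=0\ \text{ off }\cU.
\end{equation}
This functional is bounded and $\cG$-invariant. It is $C^1$ on $L^2$, because
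\[
\langle w,i\zeta\rangle=\langle v,gD_\lambda i\zeta\rangle\qtq{and}\|w-Q\|_2^2=M(v)+m_Q-2\langle v,gD_\lambda Q\rangle.
\]

We now compute its gradient. By invariance we may take $g$ to be the identity. Differentiating $gD_\lambda i\zeta$ in $\theta$ or $\xi$ gives multiples of $D_\lambda\zeta$ or $D_\lambda(x_j\zeta)$. These are orthogonal to $D_\lambda R$, by \eqref{zeq} and by parity. Differentiating in $y$, $\lambda$, or $\mu$ gives purely imaginary functions, which are also orthogonal to $D_\lambda R$. Thus all these derivatives pair with $v$ to give $O(\|h\|_2)$. The derivative of $\vartheta$ is multiplied by $\langle w,i\zeta\rangle=\langle h,i\zeta\rangle=O(\|h\|_2)$. Consequently
\begin{equation}\label{Bgrad}
B'(v)=\eps\,gD_\lambda\bigl(\vartheta\,i\zeta+r+c_3w\bigr),\qquad\|r\|_{H^2}+|c_3|\lesssim_\delta\|h\|_2,
\end{equation}
where $c_3\in\R$ and $r$ is a linear combination of $Q$ and \eqref{tests}. Since $\langle v,gD_\lambda Q\rangle\gtrsim1$, the boost parameter obeys $|\xi|\lesssim\|v\|_{H^1}$. So $B'$ maps $H^1$ continuously to $H^1$ and is bounded on bounded sets.

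The derivative of $B$ along the flow is
\[
\{B,E\}(v)=\langle B'(v),-iE'(v)\rangle.
\]
This is $\cG$-invariant: a boost adds to $E$ a combination of $J$ and $M$, and these generate symmetries of $B$. The \emph{corrected virial} is
\begin{equation}\label{cV}
\cV(v)=V(v^\flat)+\{B,E\}(v).
\end{equation}
The next lemma exhibits the cancellation between its two terms.

\begin{lemma}\label{L:expand}
If $\delta$ is small enough, then every $v\in\cU\cap H^1$ satisfies
\begin{align}
\lambda^{-2}V(v^\flat)&\geq V_\lambda(R)+\eps\langle W_\lambda'(R),h\rangle+c\,\cN,\label{exp1}\\
\lambda^{-2}\{B,E\}(v)&=-\eps\vartheta\langle W_\lambda'(R),h\rangle+O_\delta\bigl(\eps\cN+\eps|\nu|\,\|h\|_2\bigr),\label{exp2}
\end{align}
where $\cN=\|h\|_{H^1}^2+\eps\int_{|h|>1}\Theta_\lambda(|w|)\,dx$.
\end{lemma}

Note that $h$ is only assumed to be small in $L^2$. This is what allows us to treat arbitrary energies.

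\begin{proof}
By \eqref{hfacts} we have $|\langle h,Q\rangle|\lesssim\delta\|h\|_2$. So Proposition~\ref{P:Q}(iii) gives
\begin{equation}\label{coer}
\langle\cL h,h\rangle\gtrsim\|h\|_{H^1}^2.
\end{equation}
As $h$ is orthogonal to $i\partial_jQ$, we also have
\begin{equation}\label{mom}
|J(R+\tau h)|\lesssim\tau\bigl(\|R-Q\|_{H^1}+\|h\|_2\bigr)\|h\|_{H^1}\lesssim\delta\tau\|h\|_{H^1}\qtq{for}0\leq\tau\leq1.
\end{equation}

We expand $V_\lambda(R+h)$ about $R$. By \eqref{W}, \eqref{Req}, and \eqref{hfacts}, the linear term is
\[
\langle V'_\lambda(R),h\rangle=\omega\|h\|_2^2+\eps\langle W'_\lambda(R),h\rangle.
\]
Expand $\int|w|^{10/3}$ to second order. The remainder is bounded by
\[
\int|h|^3+|h|^{\frac{10}3}\,dx\lesssim\|h\|_2\|h\|_{H^1}^2\lesssim\delta\|h\|_{H^1}^2.
\]
Expand $\Theta_\lambda(|w|)$ to first order. The remainder is $O(|h|^2)$ where $|h|\leq1$, and it equals $\Theta_\lambda(|w|)+O(|h|^2)$ where $|h|>1$. Altogether,
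\[
V_\lambda(w)\geq V_\lambda(R)+\eps\langle W_\lambda'(R),h\rangle+\langle\cL h,h\rangle-C(\delta+\eps)\|h\|_{H^1}^2+\eps\int_{|h|>1}\Theta_\lambda(|w|)\,dx.
\]
Since $\lambda^{-2}V(v^\flat)=V_\lambda(w)-|J(w)|^2/\mu$, the bound \eqref{exp1} follows from \eqref{coer} and \eqref{mom}. This fixes $\delta$.

For \eqref{exp2}, we may take $g$ to be the identity. Phase invariance of $B$ and of $E$, together with \eqref{Bgrad}, gives
\[
\lambda^{-2}\{B,E\}(v)=\eps\bigl\langle\vartheta\,i\zeta+r,\ -i\bigl(E'_\lambda(w)+\omega w\bigr)\bigr\rangle.
\]
By \eqref{Req}, we have $E_\lambda'(w)+\omega w=\nu\Lambda Q+\cL_Rh+F$, where $F$ is the Taylor remainder of the nonlinearity. By \eqref{Gprops}, $|F|\lesssim|h|^2$ where $|h|\leq1$, and $|F|\lesssim|h|^{10/3}+\eps\Theta_\lambda(|w|)$ where $|h|>1$. Thus $\|F\|_{L^1}\lesssim\cN$.

As $H^2\subset L^\infty$, the terms containing $F$ or $r$ are within the error in \eqref{exp2}. The remaining terms are $-\eps\vartheta\langle\zeta,\nu\Lambda Q+\cL_Rh\rangle$. By \eqref{zeq} and \eqref{hfacts},
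\[
\langle\zeta,\nu\Lambda Q+\cL_Rh\rangle=\langle W_\lambda'(R),h\rangle-\tfrac12c_1\|h\|_2^2,
\]
which completes the proof.
\end{proof}

\begin{proposition}\label{P:static}
Every $v\in H^1$ with $M(v)\leq\bar m$ satisfies at least one of the following:\\
{\upshape(i)} $\cV(v)\geq c\,\eps K(v^\flat)$.\\
{\upshape(ii)} $v\in\cU$, $\|h\|_{H^1}^2\lesssim\eps$, and $v$ is joined to $D_\lambda R$ by a path of constant mass along which the energy does not increase. Furthermore,
\begin{equation}\label{key}
\cV(v)\geq c\bigl(\nu+\|h\|_{H^1}^2\bigr)\qtq{provided}\nu\geq0.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $v\notin\cU$, so that $\cV(v)=V(v^\flat)$. If $V(v^\flat)<\frac12\eps K(v^\flat)$, then $K(v^\flat)\in[k_0,k_1]$ by Lemma~\ref{L:scales}. As $\Theta\geq0$, Proposition~\ref{P:Q}(ii) then shows that $v$ is within $o(1)$ of $\cG D_{\lambda'}Q$ in $L^2$ as $\eps\to0$, where $\lambda'^2K(Q)=K(v^\flat)$. This forces $v\in\cU$, a contradiction. So (i) holds off $\cU$.

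Now let $v\in\cU$. Adding \eqref{exp1} and \eqref{exp2} and using Young's inequality, we get
\begin{equation}\label{sum}
\lambda^{-2}\cV(v)\geq\Xi-C\eps^2(\nu^2+1-\vartheta),\qtq{where}\Xi=V_\lambda(R)+c\|h\|_{H^1}^2.
\end{equation}
By \eqref{VR},
\begin{equation}\label{Xi}
\Xi\geq c\|h\|_{H^1}^2+c|\mu-m_Q|-C\eps.
\end{equation}
If $\Xi\geq\frac14\eps K(Q)$, then \eqref{sum} and \eqref{Xi} give $\cV(v)\gtrsim\eps+\|h\|_{H^1}^2$. Since $K(v^\flat)\lesssim1+\|h\|_{H^1}^2$, this implies (i).

If instead $\Xi<\frac14\eps K(Q)$, then $\lambda\in I'$ by \eqref{VR}, and $\|h\|_{H^1}^2+|\mu-m_Q|\lesssim\eps$ by \eqref{Xi}. Hence $\vartheta=1$, and \eqref{key} follows from \eqref{sum} and \eqref{slope}.

It remains to construct the path in this case. Boosts join $v$ to $v^\flat$ with decreasing energy. Translations and phase rotations then join $v^\flat$ to $(D_\lambda w)^\flat$. Next put
\[
w_\tau=\sqrt\mu\,\frac{R+\tau h}{\|R+\tau h\|_2},\qquad0\leq\tau\leq1.
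\]
We have $\|R+\tau h\|_2^2=\mu-\tau(1-\tau)\|h\|_2^2$. Thus, in $H^1$,
\[
w_\tau-R=\tau h+O(\tau\|h\|_{H^1}^2)\qtq{and}\partial_\tau w_\tau=h+O(\|h\|_{H^1}^2).
\]
Moreover, $\partial_\tau w_\tau$ is orthogonal to $w_\tau$ and to $\Lambda Q$. By \eqref{Gprops}, $E_\lambda$ is uniformly $C^3$ on bounded subsets of $H^1$. So \eqref{Req} and \eqref{coer} give
\begin{align*}
\partial_\tau E_\lambda(w_\tau)&=\langle E_\lambda'(w_\tau)+\omega w_\tau-\nu\Lambda Q,\ \partial_\tau w_\tau\rangle\\
&=\tau\langle\cL_Rh,h\rangle+O(\tau\|h\|_{H^1}^3)\gtrsim\tau\|h\|_{H^1}^2.
\end{align*}
As in \eqref{mom}, we have $|\partial_\tau|J(w_\tau)|^2|\lesssim\eps\tau\|h\|_{H^1}^2$, because now $\|R-Q\|_{H^1}+\|h\|_2\lesssim\eps^{1/2}$. Hence $E((D_\lambda w_\tau)^\flat)$ is nondecreasing in $\tau$. Running $\tau$ from $1$ to $0$ completes the path.
\end{proof}

\section{Proof of the main theorems}

We now fix $p$ and $q$ for which the results of the previous section hold, and allow constants to depend on them.

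Given $0<\eta<1$, choose a smooth radial nonincreasing $\chi$ that equals $1$ for $|x|\leq1$, vanishes for $|x|\geq1+\eta$, and obeys $|\nabla^k\chi|\lesssim\eta^{-k}$ for $k\leq2$. For $L\geq1/\eta$ and $y\in\R^3$, put
\begin{gather*}
\chi_y(x)=\chi\bigl(\tfrac{x-y}L\bigr),\qquad v_y(t)=\chi_yu(t),\\
\sigma(t,y)=\int_{L\leq|x-y|\leq(1+\eta)L}|u|^2+|\nabla u|^2+|u|^6\,dx.
\end{gather*}
Note that $|\nabla\chi_y|+|\Delta\chi_y|\lesssim1$.

\begin{proposition}[The corrected Morawetz estimate]\label{P:mor}
Let $u$ be a solution with $M(u)\leq\bar m$ and $\|u\|_{L^\infty_tH^1_x}\leq A$. Suppose there are $c_0,\sigma_0>0$ such that, for all $t\geq0$ and all $\eta,L,y$ as above,
\begin{equation}\label{hyp}
v_y(t)\in\cU\ \text{ and }\ \sigma(t,y)\leq\sigma_0\quad\Longrightarrow\quad\cV(v_y(t))\geq c_0K(v_y(t)^\flat).
\end{equation}
Then $\|u\|_{X([0,\infty))}\leq C(A,c_0,\sigma_0)$, and $u$ scatters as $t\to+\infty$.
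\end{proposition}

\begin{proof}
Constants may depend on $A,c_0,\sigma_0$, but not on $\eta$ or $L$. By Fubini,
\begin{equation}\label{fubini}
L^{-3}\int\sigma\,dy\lesssim\eta,\qquad L^{-3}\int\|v_y\|_{H^1}^2\,dy\lesssim1,\qquad|\{y:v_y\in\cU\}|\lesssim L^3.
\end{equation}
As $\cV(v_y)$ and $K(v_y)$ are bounded, \eqref{hyp} and Proposition~\ref{P:static} give, for every $y$,
\begin{equation}\label{pointwise}
\cV(v_y)\geq cK(v_y^\flat)-C\sigma.
\end{equation}

Define
\[
\phi(z)=L^{-3}\int\chi_y^2(z)\chi_y^2(0)\,dy,\qquad\psi(z)=\int_0^1\phi(\tau z)\,d\tau.
\]
Being a convolution of radial nonincreasing functions, $\phi$ is radial and nonincreasing. It is bounded, it is supported in $|z|\leq4L$, and $|\nabla\phi|\lesssim L^{-3}\|\nabla\chi_0^2\|_1\lesssim L^{-1}$. Therefore
\begin{equation}\label{weights}
|z\psi|\lesssim L,\qquad|\nabla\psi|\lesssim L^{-1},\qquad0\leq\psi-\phi\lesssim\min\bigl\{\tfrac{|z|}L,\tfrac L{|z|}\bigr\}.
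\end{equation}
Moreover, $\partial_l(\psi z_k)=\phi\,\delta_{kl}+(\psi-\phi)(\delta_{kl}-z_kz_l/|z|^2)$.

Let $\rho=|u|^2$, $j=\Im(\bar u\nabla u)$, and $\Pi=-\frac35|u|^{10/3}+\eps\Theta(|u|)$. The local conservation laws are
\[
\partial_t\rho=-2\nabla\cdot j,\qquad\partial_tj_k=-2\partial_l\Re(\partial_k\bar u\,\partial_lu)+\partial_k\bigl(\tfrac12\Delta\rho-\tfrac23\Pi\bigr).
\]
Writing $z=x-x'$, we introduce
\[
\mathcal M_1=\tfrac12\iint\rho(x')\,\psi(z)\,z\cdot j(x)\,dx\,dx',\qquad\mathcal M_2=L^{-3}\int M(v_y)B(v_y)\,dy.
\]
By \eqref{fubini} and \eqref{weights}, we have $|\mathcal M_1|+|\mathcal M_2|\lesssim L$.

Let primes denote evaluation at $x'$, and let $\perp$ denote the component orthogonal to $z$. Then
\begin{align*}
\partial_t\mathcal M_1={}&\iint\phi\,\bigl[\rho'(|\nabla u|^2+\Pi)-j\cdot j'\bigr]+\iint(\psi-\phi)\bigl[\rho'|\nabla^\perp u|^2-j^\perp\cdot j'^\perp\bigr]\\
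&+\tfrac23\iint(\psi-\phi)\rho'\,\Pi+\tfrac14\iint\rho'\,\nabla(\phi+2\psi)\cdot\nabla\rho.
\end{align*}
The second integral is nonnegative, by Cauchy--Schwarz and symmetry in $x$ and $x'$. The fourth is $O(L^{-1})=O(\eta)$. Denote the third term by $\mathcal E_L(t)$. Since $\phi(x-x')=L^{-3}\int\chi_y^2(x)\chi_y^2(x')\,dy$, the first integral equals
\[
L^{-3}\int\Bigl[M(v_y)\int\chi_y^2\bigl(|\nabla u|^2+\Pi\bigr)\,dx-|J(v_y)|^2\Bigr]dy.
\]
The inner integral is $V(v_y)+O(\sigma)$. So by \eqref{fubini},
\begin{equation}\label{M1}
\partial_t\mathcal M_1\geq L^{-3}\int M(v_y)V(v_y^\flat)\,dy+\mathcal E_L-C\eta.
\end{equation}

To differentiate $\mathcal M_2$, observe that
\[
i\partial_tv_y-E'(v_y)=2\nabla\chi_y\cdot\nabla u+u\Delta\chi_y+f(\chi_yu)-\chi_yf(u).
\]
The right side is supported in the shell that defines $\sigma$. Its norm in $L^2+L^{6/5}\subset H^{-1}$ is $O(\sigma^{1/2})$. Also $v_y\in C_tH^1\cap C^1_tH^{-1}$, and $B':H^1\to H^1$ is continuous and bounded on bounded sets. So the chain rule applies and gives
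\[
\partial_t\bigl[M(v_y)B(v_y)\bigr]=M(v_y)\{B,E\}(v_y)+O\bigl(\sigma^{\frac12}1_{\{v_y\in\cU\}}\bigr).
\]
By \eqref{fubini} and Cauchy--Schwarz, the error contributes $O(\eta^{1/2})$ to $\partial_t\mathcal M_2$. Combining this with \eqref{M1} and \eqref{pointwise} yields
\begin{equation}\label{Mtotal}
\partial_t(\mathcal M_1+\mathcal M_2)\geq cL^{-3}\int M(v_y)K(v_y^\flat)\,dy+\mathcal E_L-C\eta^{\frac12}.
\end{equation}

Apply \eqref{GN} to $v_y^\flat$, and then use H\"older's inequality and \eqref{fubini}. This gives
\[
\|u\|_{10/3}^{10/3}\lesssim L^{-3}\int M(v_y)^{\frac23}K(v_y^\flat)\,dy\lesssim\Bigl(L^{-3}\int M(v_y)K(v_y^\flat)\,dy\Bigr)^{\frac23}.
\]
Now average \eqref{Mtotal} over $\eta^{-1}\leq L\leq\eta^{-1}e^{1/\eta}$ with respect to the probability measure $\eta\,dL/L$. By \eqref{weights}, the average of $|\mathcal E_L|$ is $O(\eta)$. Integrating in time, we conclude that
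\[
\frac1T\int_t^{t+T}\|u(s)\|_{10/3}^5\,ds\lesssim\eta^{\frac12}+\frac{e^{1/\eta}}{\eta T}.
\]
As $\eta$ is arbitrary, \eqref{avg} holds and Lemma~\ref{L:crit} applies.
\end{proof}

We next verify \eqref{hyp} on components that avoid the ground states.

\begin{proposition}\label{P:comp}
Let $m\leq\bar m$, and let $\cO$ be a union of components of \eqref{sublevel} that is disjoint from $\cC$. For $\kappa>0$ put
\[
\cO_\kappa=\{v\in\cO:(M(v),E(v))\preccurlyeq(m-\kappa,e-\kappa)\}.
\]
Then the solutions with $u_0\in\cO_{2\kappa}$ scatter and are uniformly bounded in $X(\R)$.
\end{proposition}

\begin{proof}
The set $\cO_\kappa$ is closed in $H^1$. Hence
\[
\Sigma_\kappa=\{(\lambda,\mu)\in\Sigma:D_\lambda R_{\lambda,\mu}\in\cO_\kappa\}
\]
is compact. By Lemma~\ref{L:descent} we have $\nu>0$ on $\Sigma_\kappa$, and so $\nu$ has a positive lower bound there. If $v\in\cO_\kappa$ is in case (ii) of Proposition~\ref{P:static}, then its parameters lie in $\Sigma_\kappa$ and $K(v^\flat)\lesssim1$. In either case, therefore,
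\begin{equation}\label{onO}
\cV(v)\geq c_0K(v^\flat)\qtq{for all}v\in\cO_\kappa,
\end{equation}
with $c_0>0$ depending only on $\cO$ and $\kappa$.

Let $u_0\in\cO_{2\kappa}$. By continuity and the conservation laws, $u(t)\in\cO_{2\kappa}$ for all $t$. Suppose $v=v_y(t)\in\cU$, and put $v_{\rm ext}=u(t)-v$. As $(1-\chi_y)^2\leq1-\chi_y^2$, we have
\begin{equation}\label{ext}
M(v_{\rm ext})\leq M(u)-M(v).
\end{equation}
The right side is $O(\delta)$, so we may assume it is at most $m_Q/3$. Then $\|v_{\rm ext}\|_{10/3}^{10/3}\leq K(v_{\rm ext})$ by \eqref{GN}. Together with $G'\geq0$, this shows that $E(\tau v_{\rm ext})$ is nondecreasing for $0\leq\tau\leq1$.

The functions $v$ and $v_{\rm ext}$ overlap only in the shell. Hence
\[
E(v+\tau v_{\rm ext})\leq E(v)+E(\tau v_{\rm ext})+C\sigma\leq E(v)+E(v_{\rm ext})+C\sigma\leq E(u)+C\sigma.
\]
Also $M(v+\tau v_{\rm ext})\leq M(u)$. If $C\sigma\leq\kappa$, this path from $u(t)$ to $v$ shows that $v\in\cO_\kappa$. Thus \eqref{onO} implies \eqref{hyp}, and Proposition~\ref{P:mor} applies.

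For negative times, apply the same argument to $\bar u(-t)$. The complex conjugate of $\cO$ is again a union of components disjoint from $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Since $m_2<\bar m$, the first assertion follows from Proposition~\ref{P:comp}.

For the second, let $u\not\equiv0$ scatter in one time direction. In that limit the potential terms in the energy tend to zero, while $K(u(t))$ has a positive limit. So $E(\tau u(t))$ is increasing in $\tau\in[0,1]$ for suitable $t$. It follows that $u_0$ lies in the component of \eqref{sublevel} that contains $0$. By the first assertion, that component is $\cO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Solitons do not scatter and have infinite $L^{10}_{t,x}$ norm. So each of (b) and (c) implies (a).

Scattering solutions have nonnegative energy. By \eqref{negative} and Proposition~\ref{P:comp}, the set $\{M<\bar m,\ E<0\}$ must therefore meet $\cC$. If (a) holds, it follows that $m<\bar m$. As $\cC$ is compact, there is then $\kappa>0$ such that $m+2\kappa\leq\bar m$ and
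\[
\cO=\{M<m+2\kappa,\ E<e+2\kappa\}
\]
is disjoint from $\cC$. Proposition~\ref{P:comp} gives (b) and (c).

Finally, let $m_*$ be the least mass in $\cC$. Applying Proposition~\ref{P:comp} with $m=m_*$ and arbitrary $e$ shows that every solution with $M(u)<m_*$ scatters. In particular, no ground state is lighter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We first observe that $\nu\geq0$ on $\Sigma_*=\Sigma\cap\{\mu\leq m_*\}$. If $\nu(\lambda,\mu)<0$, then $\mu>m_Q-\delta_1$ by \eqref{VR}, so $\nu(\lambda,\mu')<0$ for some $\mu'<\mu$. For $\mu\leq m_*$, Lemma~\ref{L:descent} would then produce a ground state of mass less than $m_*$. The zeros of $\nu$ in $\Sigma_*$ correspond to the compact set $\cC_*=\{P\in\cC:M(P)=m_*\}$.

Suppose the conclusion fails. After a time translation, there is $\kappa>0$ such that $u(t)$ has $L^2$ distance at least $\kappa$ from $\cG\cC_*$ for all $t\geq0$. Let $v=v_y(t)$ be in case (ii) of Proposition~\ref{P:static}. If $\nu+\|h\|_{H^1}^2$ were sufficiently small, then by compactness of $\Sigma_*$ the function $v$ would be close to $\cG\cC_*$ in $L^2$. In particular $M(v)$ would be close to $m_*$, and \eqref{ext} would place $u(t)$ within distance $\kappa$ of $\cG\cC_*$.

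Thus $\nu+\|h\|_{H^1}^2\gtrsim_\kappa1$, and \eqref{key} gives \eqref{hyp}. By Proposition~\ref{P:mor}, $u$ scatters as $t\to+\infty$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A. H. Ardila and J. Murphy, \emph{Threshold solutions for the 3d cubic-quintic NLS}, arXiv:2208.08510.

\bibitem{BDF} J. Bellazzini, V. D. Dinh, and L. Forcella, \emph{Scattering for non-radial 3D NLS with combined nonlinearities: the interaction Morawetz approach}, arXiv:2209.01600.

\bibitem{CS} R. Carles and C. Sparber, \emph{Orbital stability vs. scattering in the cubic-quintic Schr\"odinger equation}, arXiv:2002.05431.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. \textbf{167} (2008), 767--865.

\bibitem{CP} A. Comech and D. Pelinovsky, \emph{Purely nonlinear instability of standing waves with minimal energy}, Comm. Pure Appl. Math. \textbf{56} (2003), 1565--1607.

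\bibitem{DM} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the non-radial focusing NLS}, Math. Res. Lett. \textbf{25} (2018), 1805--1825.

\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. \textbf{74} (1987), 160--197.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{KMV} R. Killip, J. Murphy, and M. Visan, \emph{Scattering for the cubic-quintic NLS: crossing the virial threshold}, SIAM J. Math. Anal. \textbf{53} (2021), 5803--5812; arXiv:2007.07406.

\bibitem{KOPV} R. Killip, T. Oh, O. Pocovnicu, and M. Visan, \emph{Solitons and scattering for the cubic-quintic nonlinear Schr\"odinger equation on $\R^3$}, Arch. Ration. Mech. Anal. \textbf{225} (2017), 469--548.

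\bibitem{Kwong} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Ration. Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{MRS} J. Marzuola, S. Raynor, and G. Simpson, \emph{A system of ODEs for a perturbation of a minimal mass soliton}, arXiv:0905.0513.

\bibitem{NS} K. Nakanishi and W. Schlag, \emph{Global dynamics above the ground state energy for the cubic NLS equation in 3D}, Calc. Var. Partial Differential Equations \textbf{44} (2012), 1--45.

\bibitem{Ohta} M. Ohta, \emph{Instability of bound states for abstract nonlinear Schr\"odinger equations}, J. Funct. Anal. \textbf{261} (2011), 90--110.

\bibitem{TVZ} T. Tao, M. Visan, and X. Zhang, \emph{The nonlinear Schr\"odinger equation with combined power-type nonlinearities}, Comm. Partial Differential Equations \textbf{32} (2007), 1281--1343.

\bibitem{W83} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983), 567--576.

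\bibitem{W85} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

\bibitem{W86} M. I. Weinstein, \emph{On the structure and formation of singularities in solutions to nonlinear dispersive evolution equations}, Comm. Partial Differential Equations \textbf{11} (1986), 545--565.

\bibitem{YZL} B. Yang, L. Zhang, and B. Liu, \emph{Nonradial threshold scattering for the planar cubic--quintic NLS}, arXiv:2611.23741.

\end{thebibliography}

\end{document}
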